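# The Second Logarithm in the Matrix Moment Inequality: An Analysis via Pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix concentration inequalities bound the norm of a sum of independent $p\times p$ random matrices by a multiple of $\sigma\sqrt{\log p}+R\log p$, where $\sigma^2$ is the matrix variance and $R$ bounds the summands. Recent work removes the first logarithm when the covariance of the entries has small norm $v^2$. The second logarithm has remained, and it keeps the general theory from reaching the correct threshold for sparse models.

This paper determines the true cost of the largest summand. We impose one condition on the covariance, which holds for masked sums, for uncorrelated entries, and for low-rank summands. The norm is then at most a constant times
$$\sigma+(v+R)\sqrt{\log p}+\frac{R\log p}{\log(\mathrm e+R\sqrt{\log p}/v)},$$
and every term is necessary. When $v/\sigma$ is polynomially small, the whole spectrum lies near that of the free model as soon as $\sigma^2/R^2\gg\log p$. Earlier general results require at least $\sigma^2/R^2\gg\log^2p$.

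*Keywords:* Covariance estimation, intrinsic freeness, matrix concentration inequality, pinning lemma, Schur product.

## 1. Introduction

Many questions in high-dimensional statistics come down to the spectral norm of a sum of independent random matrices. Chen, Gittens, and Tropp [7] made this point with the masked covariance estimator of Levina and Vershynin [13]. Their general moment inequality reduces the analysis to two short calculations, at the price of two logarithmic factors.

We now know that noncommutativity can remove one of these factors. This paper shows that it also reduces the other one, as far as its square root and no further.

### 1.1 Classical Matrix Concentration

Let $Y=\sum_{i=1}^nY_i$ be a sum of independent, centered, self-adjoint $p\times p$ matrices, where $p\ge3$. Choose positive numbers $\sigma,v,R$ such that
$$\|\mathbb EY^2\|\le\sigma^2,\qquad \mathbb E\langle Y,B\rangle^2\le v^2\|B\|_{\rm F}^2\ \text{ for all }B,\qquad \|Y_i\|\le R. \tag{1.1}$$
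The moment inequality [7, Thm. A.1] and the matrix Bernstein inequality [17] both give
$$\mathbb E\|Y\|\le C\big[\sigma\sqrt{\log p}+R\log p\big].$$
A series of papers [18, 2, 6, 19, 3] has moved the first logarithm from $\sigma$ to $v$, which is often far smaller. The best general bound known to us combines [19, Cor. 1.4] with [3, Thm. 1.5]:
$$\mathbb E\|Y\|\le C\big[\sigma+v\sqrt{\log p}+R\log p\big]. \tag{1.2}$$

The last term decides how sparse a model the theory can treat. For the centered adjacency matrix of a random graph with average degree $k$, we have $\sigma\approx\sqrt k$ and $R\approx1$. Thus (1.2) gives the right order only for $k\gtrsim\log^2p$, whereas the true threshold is $k\approx\log p$. The correct term $R\sqrt{\log p}$ is known for matrices with independent entries [4, 12]. Those proofs count paths and rely on the independence of the entries.

### 1.2 The Norm of a Masked Sum

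We begin with the special case that arises in covariance estimation. Write $\odot$ for the Schur product, $\|M\|_{1\to2}$ for the largest $\ell_2$ norm of a column, and $\|M\|_{\max}$ for the largest absolute entry.

**Theorem 1.1 (Masked Sums).** *Let $S=\sum_iS_i$ be a sum of independent, centered, self-adjoint $p\times p$ matrices, normalized so that $\mathbb E\langle S,B\rangle^2\le\|B\|_{\rm F}^2$ for all $B$. Fix a nonzero self-adjoint mask $M$, and let $R^2\ge\mathbb E\max_i\|M\odot S_i\|^2$. Then*
$$\big[\mathbb E\|M\odot S\|^2\big]^{1/2}\le C\left[\|M\|_{1\to2}+(\|M\|_{\max}+R)\sqrt{\log p}+\frac{R\log p}{\log(\mathrm e+R\sqrt{\log p}/\|M\|_{\max})}\right].$$

Section 3.4 derives this statement from the main result.

#### 1.2.1 Discussion and Interpretation

The terms without $R$ form the bound of Bandeira and van Handel [4] for a masked matrix with independent Gaussian entries. Here the entries of a summand may depend on each other in any way that respects the covariance bound.

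The terms with $R$ describe two kinds of rare event. The last one accounts for several summands that nearly coincide, and it fades as the covariance becomes small. The term $R\sqrt{\log p}$ accounts for about $\sqrt{\log p}$ summands that happen to commute.

#### 1.2.2 Example: The Masked Sample Covariance Estimator

Let $x\in\mathbb R^p$ be centered with covariance $\Sigma$. Assume that $\|x\|_\infty\le1$ and $\operatorname{Var}(x^*Bx)\le4\|B\|_{\rm F}^2$ for all $B$. Four-wise independent signs are an example. Let $M$ be a 0–1 mask with at most $m$ ones per row, and let $\widehat\Sigma_n$ be the sample covariance.

Apply Theorem 1.1 with $S_i=(x_ix_i^*-\Sigma)/(2\sqrt n)$. Since $M\odot xx^*=\operatorname{diag}(x)M\operatorname{diag}(x)$, we may take $R=m/\sqrt n$. For $m\ge\exp\sqrt{\log p}$, the cases $n\le m^{3/2}$ and $n>m^{3/2}$ both give
$$\big[\mathbb E\|M\odot(\widehat\Sigma_n-\Sigma)\|^2\big]^{1/2}\le C\left[\sqrt{\frac mn}+\frac{m\sqrt{\log p}}n\right].$$
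Hence $\mathrm O(m\sqrt{\log p})$ samples achieve any fixed accuracy. The bounds from [7] and (1.2) call for order $m\log p$.

### 1.3 Organization of the Paper

Section 2 collects preliminaries. Section 3 states the main results and reduces the norm bound to an estimate for a fixed vector, which Section 4 proves. Appendix A locates the spectrum, and Appendix B contains the lower bounds.

## 2. Preliminaries

### 2.1 Notation and Conventions

Matrices are real, ${}^*$ is the transpose, and $\langle A,B\rangle=\operatorname{tr}A^*B$. The symbol $\|\cdot\|$ denotes the spectral norm of a matrix and the Euclidean norm of a vector or a tensor of order three. The letters $C,c$ denote positive absolute constants that may change from line to line. We write
$$\Phi(B):=\mathbb E(YBY)=\sum\nolimits_i\mathbb E(Y_iBY_i),\qquad h(x):=x\log x-x+1.$$
Recall that $(\sqrt x-1)^2\le h(x)$.

### 2.2 Facts about Second Moments

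For vector-valued functions $\xi_i$, the covariance bound in (1.1) implies
$$\Big\|\sum\nolimits_i\mathbb E[Y_i\otimes\xi_i(Y_i)]\Big\|^2\le v^2\sum\nolimits_i\mathbb E\|\xi_i(Y_i)\|^2. \tag{2.1}$$
For scalar $\xi_i$, pair the sum with a matrix of unit Frobenius norm and use Cauchy–Schwarz. Then sum over coordinates.

Next, let $\delta_a$ be independent Bernoulli variables with mean $\pi\le1/2$. For vector-valued functions of $\delta$, set $\langle\xi,\xi'\rangle_\delta:=\mathbb E_\delta\langle\xi,\xi'\rangle$ and $|\xi|^2:=\langle\xi,\xi\rangle_\delta$. Let $\xi_a$ be $\xi$ with $\delta_a$ set to zero. If $\xi$ is a polynomial of degree at most $k$, then
$$|\xi_a|^2\le2|\xi|^2\qquad\text{and}\qquad\sum\nolimits_a|\xi-\xi_a|^2\le2k|\xi|^2. \tag{2.2}$$
The first bound holds because $\mathbb P\{\delta_a=0\}\ge1/2$. The second follows from $|\xi-\xi_a|^2=(1-\pi)^{-1}|\xi-\mathbb E_{\delta_a}\xi|^2$ and the orthogonal expansion of $\xi$ [15, Ch. 8].

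## 3. The Norm of an Independent Sum

### 3.1 Concentration Parameters

For $q\ge1$, define
$$\Delta_q:=(v+R)\sqrt q+\frac{Rq}{\log(\mathrm e+R\sqrt q/v)},\qquad\Lambda_q:=\sigma+\Delta_q.$$
For $r\ge q$, we have $\Delta_q\le\Delta_r\le(r/q)\Delta_q$.

We call $Y$ **$q$-regular** if there is a set $\mathcal U$ of at most $\mathrm e^{4q}$ unit vectors such that
$$\|\Phi(B)\|\le\mathrm e^{\sqrt q}\,\sigma^2\max_{u\in\mathcal U}u^*Bu\qquad\text{for all }B\succcurlyeq0. \tag{3.1}$$
This condition involves only the covariance of $Y$, and it weakens as $q$ grows.

**Lemma 3.1 (Regular Sums).** *For $q\ge\log p$, each of the following conditions implies $q$-regularity.*

1. *$\mathbb E(x^*Yy)^2\le\sum_{jk}b_{jk}^2x_j^2y_k^2$ for all $x,y$, where $\max_j\sum_kb_{jk}^2\le\mathrm e^{\sqrt q}\sigma^2$.*
2. *The entries of $Y$ on and above the diagonal are uncorrelated.*
3. *$v^2p\le\mathrm e^{\sqrt q}\sigma^2$.*
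4. *Every summand has rank at most $\mathrm e^{\sqrt q}$.*

*Proof.* In case 1, decompose $B$ into rank-one matrices to get $x^*\Phi(B)x\le\sum_{jk}b_{jk}^2x_j^2B_{kk}$. The standard basis therefore serves as $\mathcal U$. Cases 2 and 3 follow with $b_{jk}^2=2\,\mathbb EY_{jk}^2$ and $b_{jk}=v$.

In case 4, write $Y_i=\sum_j\lambda_{ij}u_{ij}u_{ij}^*$. Cauchy–Schwarz gives $\Phi(B)\preccurlyeq\mathrm e^{\sqrt q}\,\Psi(B)$, where
$$\Psi(B):=\mathbb E\sum\nolimits_{ij}\lambda_{ij}^2(u_{ij}^*Bu_{ij})\,u_{ij}u_{ij}^*.$$
By Carathéodory's theorem, $\Psi(B)=\sum_{u\in\mathcal U}c_u(u^*Bu)uu^*$ with $c_u\ge0$ and $|\mathcal U|\le p^4$. Finally, $\Psi(I)=\mathbb EY^2$. ∎

### 3.2 Main Results

**Theorem 3.2 (Matrix Moment Inequality).** *Let $q\ge\log p$. If $Y$ satisfies (1.1) and is $q$-regular, then*
$$\big[\mathbb E\|Y\|^q\big]^{1/q}\le C(\sigma+\Delta_q).$$

The same error term controls the whole spectrum. Diagonalize the covariance of $Y$ to write $\Phi(B)=\sum_jA_jBA_j$ with $A_j$ self-adjoint. Given a deterministic self-adjoint $A$, the *free model* [2] of $Z=A+Y$ is
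$$Z_{\rm free}:=A\otimes1+\sum\nolimits_jA_j\otimes s_j,$$
where the $s_j$ are free semicircular variables. Its norm is at most $\|A\|+2\sigma$.

**Theorem 3.3 (No Outliers).** *Under the same hypotheses, fix $\varepsilon\in(0,1)$. With probability at least $1-\mathrm e^{-q}$, every eigenvalue of $Z$ lies within*
$$\varepsilon(\|A\|+\sigma)+C_\varepsilon\Delta_q$$
*of the spectrum of $Z_{\rm free}$. The constant $C_\varepsilon$ depends only on $\varepsilon$.*

**Theorem 3.4 (Optimality).** *Let $p$ be sufficiently large. Whenever $\sigma p^{-1/8}\le v\le\sigma$ and $0<R\le\sigma$, some $(\log p)$-regular sum satisfies (1.1) and*
$$\mathbb E\|Y\|\ge c(\sigma+\Delta_{\log p}).$$

### 3.3 Discussion

Suppose that $v\le\sigma\mathrm e^{-\sqrt q}$. By comparing $R$ with $\sigma\mathrm e^{-\sqrt q/2}$, we find
$$\Delta_q\le CR\sqrt q+C\sigma q\,\mathrm e^{-\sqrt q/2}.$$
The largest summand then contributes a subgaussian term, where Bernstein's inequality has a subexponential one. At $q=\log p$, Theorem 3.3 yields $\|Z\|\le\|Z_{\rm free}\|+\mathrm o(\|A\|+\sigma)$ once $R\sqrt{\log p}\ll\sigma$. By Theorem 3.4, even the bound $\mathbb E\|Y\|=\mathrm O(\sigma)$ can fail when $R\sqrt{\log p}\gg\sigma$.

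For an example, take $k$ independent permutation matrices $P_i$, each of which sends any two distinct points to a uniform pair of distinct points. Set $Y_i=P_i+P_i^*-2\,\mathbb EP_i$. The covariance is the same as for uniform permutations, so we may take
$$\sigma^2=\frac{2kp}{p-1},\qquad v^2=\frac{4k}{p-1},\qquad R=2.$$
Lemma 3.1(3) applies. Thus, for $k\gg\log p$, the nontrivial eigenvalues of the resulting $2k$-regular graph are at most $(2+\mathrm o(1))\sqrt{2k}$ in magnitude with high probability.

**Remark (Is Regularity Needed?).** By Lemma 3.1(4), every sum is $q$-regular for $q\ge\log^2p$. We do not know whether the hypothesis can be dropped for smaller $q$. The proof of Theorem 3.2 uses it only in (3.3).

### 3.4 Specialization to Masked Sums

*Proof of Theorem 1.1 from Theorem 3.2.* Let $Y_i=M\odot S_i$. At the cost of a factor two, we may multiply the summands by independent random signs.

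Put $\omega_i=\|Y_i\|\mathbb 1\{\|Y_i\|>2R\}$. All the $\omega_i$ vanish with probability at least $3/4$. By independence, $\frac34\sum_i\mathbb E\omega_i^s\le\mathbb E\max_i\omega_i^s\le R^s$ for $s=1,2$. Hence $\mathbb E(\sum_i\omega_i)^2\le4R^2$.

The signed sum $Y'$ of the remaining terms satisfies $\mathbb E\langle Y',B\rangle^2\le\|M\odot B\|_{\rm F}^2$. The calculation in Lemma 3.1(1), with $b=M$, shows that $Y'$ is $(\log p)$-regular with parameters $\|M\|_{1\to2}$, $\|M\|_{\max}$, and $2R$. Apply Theorem 3.2 with $q=2\log p$. ∎

### 3.5 Proof of Theorem 3.2

We let the summands arrive in continuous time. The main estimate says that a fixed vector has little weight on the large eigenvalues. Regularity then prevents a new summand from coupling large eigenvalues to each other, and a potential function completes the argument.

#### 3.5.1 Poissonization

Let $\mu$ be the sum of the laws of the $Y_i$. Then $\int z\,\mathrm d\mu=0$ and $\int zBz\,\mathrm d\mu=\Phi(B)$. Consider a Poisson process with intensity $\mu\otimes\mathrm dt$. Let $\eta_t$ be the configuration of matrices that arrive by time $t\in[0,1]$, and put $X_t=\sum_{a\in\eta_t}a$. Points are always counted with multiplicity.

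The matrix $X_1$ has the law of $\sum_i\sum_{j\le N_i}Y_{ij}$, where the $N_i$ are independent Poisson variables with mean one and the $Y_{ij}$ are independent copies of $Y_i$. Its conditional mean given $(Y_{i1})_i$ is $(1-\mathrm e^{-1})\sum_iY_{i1}$. Jensen's inequality gives $\mathbb E\|Y\|^q\le2^q\,\mathbb E\|X_1\|^q$. It therefore suffices to prove
$$\mathbb P\{\lambda_{\max}(X_1)>C\Lambda_q\}\le\mathrm e^{-q}. \tag{3.2}$$
Indeed, we can apply (3.2) to $\pm X_1$ at every order $r\ge q$ and integrate the tail.

#### 3.5.2 The Action on a Fixed Vector

**Proposition 3.5 (Fixed Vectors).** *Assume (1.1). Let $u$ be a unit vector, let $t\le1$, and let $k$ be an integer with $1\le k\le\sqrt r$. Then*
$$\mathbb P\{\|X_t^ku\|>(C_0\Lambda_r)^k\}\le\mathrm e^{-r}.$$

The proof appears in Section 4. The point is that the $k$th power is controlled up to probability $\mathrm e^{-k^2}$, and not only $\mathrm e^{-k}$.

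Let $K\ge9$ be an absolute constant to be chosen. Set $k=\lceil2\sqrt q\rceil$ and $w=\mathrm eC_0\Lambda_{Kq}$. Let $\Pi_t$ be the spectral projector of $X_t$ onto $(w,\infty)$. Since $u^*\Pi_tu\le w^{-2k}\|X_t^ku\|^2$, a union bound in (3.1) gives, for each $t$,
$$\mathbb P\big\{\|\Phi(\Pi_t)\|>\sigma^2\mathrm e^{-3\sqrt q}\big\}\le\mathrm e^{(4-K)q}. \tag{3.3}$$

#### 3.5.3 The Potential Function

Define $\varphi(x)=\mathrm e^x-1-x$ for $x\ge0$ and $\varphi(x)=0$ otherwise. Both $\varphi$ and $\exp-\varphi$ are convex, and $0\le\varphi'\le\exp\le2(\varphi+1)$. Convexity of $\operatorname{tr}(\exp-\varphi)$ and the Golden–Thompson inequality yield, for self-adjoint $D$ and $E$,
$$\operatorname{tr}\varphi(D+E)-\operatorname{tr}\varphi(D)\le\operatorname{tr}\varphi'(D)E+\operatorname{tr}\mathrm e^D(\mathrm e^E-I-E). \tag{3.4}$$
Set $\gamma=\sigma+R\sqrt q$, $\beta=q/\gamma$, and $w'=w+R+\gamma$. The potential is
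$$F(X):=p+\operatorname{tr}\varphi\big(\beta(X-w'I)\big).$$

Fix $X$, with spectral projector $\Pi$ onto $(w,\infty)$, and let $\|z\|\le R$. Since $\Pi z\Pi^\perp+\Pi^\perp z\Pi\preccurlyeq\gamma^{-1}\Pi z^2\Pi+\gamma\Pi^\perp$, we have
$$X+z\preccurlyeq\Pi(X+z+\gamma^{-1}z^2)\Pi+w'\Pi^\perp.$$
The last block contributes nothing to the trace in $F$. On the range of $\Pi$, put
$$D=\beta(X-w'I),\qquad E_1=\beta\,\Pi z\Pi,\qquad E_2=\beta\gamma^{-1}\Pi z^2\Pi.$$
Then $\|E_1\|\le\sqrt q$ and $0\preccurlyeq E_2\preccurlyeq I$. Use monotonicity and convexity of $\operatorname{tr}\varphi$, and then (3.4) with $E=2E_1$ and $E=2E_2$. We obtain
$$F(X+z)-F(X)\le\operatorname{tr}\varphi'(D)E_1+\mathrm e^{2\sqrt q}\operatorname{tr}\mathrm e^DE_1^2+C\operatorname{tr}\mathrm e^DE_2.$$
The first term integrates to zero. Because $\beta\sigma\le q$ and $\operatorname{tr}\mathrm e^D\le2F(X)$,
$$\int[F(X+z)-F(X)]\,\mathrm d\mu(z)\le C\big[q+q^2\mathrm e^{2\sqrt q}\sigma^{-2}\|\Phi(\Pi)\|\big]F(X).$$
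For an absolute constant $C_1$ that does not depend on $K$, this drift is always at most $\mathrm e^{C_1q}F$. Outside the event in (3.3), it is at most $C_1qF$.

Let $\tau$ be the first time that $F(X_t)\ge\mathrm e^{(C_1+3)q}$, and choose $K=2C_1+9$. Dynkin's formula and (3.3) give
$$\mathbb EF(X_{t\wedge\tau})\le p+1+C_1q\int_0^t\mathbb EF(X_{s\wedge\tau})\,\mathrm ds.$$
By Grönwall's inequality, $\mathbb EF(X_{1\wedge\tau})\le\mathrm e^{(C_1+2)q}$. Hence $\mathbb P\{\tau\le1\}\le\mathrm e^{-q}$. When $\tau>1$, we have $\lambda_{\max}(X_1)\le w'+(C_1+4)\gamma\le C\Lambda_q$. This proves (3.2). ∎

## 4. Bounding the Action on a Fixed Vector

We now prove Proposition 3.5. It is enough to treat $X_1$, because $t\mu$ obeys the same bounds as $\mu$. We tilt the process toward a bad event and show that its points remain nearly independent in pairs. Throughout, $\Lambda=\Lambda_r$.

### 4.1 The Pinning Lemma

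Let $f$ be a measurable function on configurations with values in $[\mathrm e^{-r},1]$. Let $\mathbb Q$ be the law of the process reweighted in proportion to $f(\eta_1)$. The weight ignores arrival times. Thus, under $\mathbb Q$, we still obtain $\eta_s$ from $\eta_t$ by keeping each point independently with probability $s/t$.

Let $f_t(\eta)$ be the mean of $f(\eta+\eta')$, where $\eta'$ is Poisson with intensity $(1-t)\mu$. At time $t$ and configuration $\eta$, define
$$\lambda(z)=\frac{f_t(\eta+z)}{f_t(\eta)},\qquad g(z,z')=\frac{f_t(\eta+z+z')\,f_t(\eta)}{f_t(\eta+z)\,f_t(\eta+z')}.$$
A prime denotes evaluation at $z'$, as in $\lambda'=\lambda(z')$. Integrals over $z$ and $z'$ are taken against $\mu$. For $\eta=\eta_t$, the Mecke formula [11, Ch. 4] reads
$$\begin{aligned}\mathbb E_{\mathbb Q}\sum_{a\in\eta}G(a,\eta-a)&=t\,\mathbb E_{\mathbb Q}\int\lambda\,G(z,\eta),\\ \mathbb E_{\mathbb Q}\sum_{a\ne b}G(a,b,\eta-a-b)&=t^2\,\mathbb E_{\mathbb Q}\iint\lambda\lambda'g\,G(z,z',\eta).\end{aligned} \tag{4.1}$$
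We measure the bias of single points and the interaction of pairs by
$$I_t:=\int h(\lambda),\qquad J_t:=\iint\lambda\lambda'h(g),$$
evaluated at $\eta_t$. The next result is a Poisson form of the pinning lemma [14, 16].

**Lemma 4.1 (Pinning).** *For $s\le1/2\le t\le3/4$,*
$$\mathbb E_{\mathbb Q}[I_t\mid\eta_s]\le4r\qquad\text{and}\qquad\int_{1/2}^{3/4}\mathbb E_{\mathbb Q}[J_t\mid\eta_s]\,\mathrm dt\le4r.$$

*Proof.* We have $\partial_tf_t(\eta)=-\int[f_t(\eta+z')-f_t(\eta)]$. Let $y=(f_t(\eta_t),f_t(\eta_t+z))$, and let $y'$ be its value after adding $z'$. Under the original measure, the drift of a smooth function $\Theta(y)$ is therefore
$$\int\big[\Theta(y')-\Theta(y)-\nabla\Theta(y)\cdot(y'-y)\big]\,\mathrm d\mu(z').$$
For $\Theta=y_1\log y_1$, the integrand is $f_th(\lambda')$. For $\Theta=y_1h(y_2/y_1)$, it is $f_t\lambda\lambda'h(g)$. Take conditional expectations and divide by $f_s(\eta_s)$ to reach
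$$\frac{\mathrm d}{\mathrm dt}\mathbb E_{\mathbb Q}[\log f_t(\eta_t)\mid\eta_s]=\mathbb E_{\mathbb Q}[I_t\mid\eta_s],\qquad\frac{\mathrm d}{\mathrm dt}\mathbb E_{\mathbb Q}[I_t\mid\eta_s]=\mathbb E_{\mathbb Q}[J_t\mid\eta_s].$$
Thus $\mathbb E_{\mathbb Q}[I_t\mid\eta_s]$ is nonnegative and increasing, and its integral over $[s,1]$ is at most $r$. Both claims follow. ∎

### 4.2 A Bound for the Quadratic Form

The following lemma is the heart of the paper.

**Lemma 4.2 (Quadratic Form).** *Let $0<s\le1/4$, and let $P$ be a polynomial of degree at most $k$, where $1\le k\le\sqrt r$. Then*
$$\big|\mathbb E_{\mathbb Q}\langle P(X_s)u,X_sP(X_s)u\rangle\big|\le C\Lambda\,\mathbb E_{\mathbb Q}\|P(X_s)u\|^2.$$

*Proof.* In this proof, $\mathbb E$ means $\mathbb E_{\mathbb Q}$. Normalize so that $\mathbb E\|P(X_s)u\|^2=1$.

**Step 1: Smoothing.** For $t\in[1/2,3/4]$, give each point $a$ of $\eta=\eta_t$ an independent Bernoulli mark $\delta_a$ with mean $\pi=s/t$. In the notation of Section 2.2, define
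$$\hat a=\delta_aa,\qquad\psi=P\Big(\sum\nolimits_{a\in\eta}\hat a\Big)u,\qquad W=W(\eta)=1+|\psi|^2.$$
Subscripts on $\psi$ and $W$ indicate deleted points. For instance, $W_{ab}=W(\eta-a-b)$.

The marked points play the role of $\eta_s$, so our task is to bound $\mathbb E\sum_a\langle\psi,\hat a\psi\rangle_\delta$. Moreover, $W$ is the conditional mean of $1+\|P(X_s)u\|^2$ given $\eta_t$. Because Lemma 4.1 holds conditionally on $\eta_s$, we can fix $t$ so that
$$\mathbb EW=2,\qquad\mathbb E(WI_t)\le8r,\qquad\mathbb E(WJ_t)\le32r. \tag{4.2}$$
Apply (2.2) to $\psi$ and to $\psi-\psi_b$. For every configuration,
$$W_a\le2W,\qquad\sum\nolimits_a|\psi-\psi_a|^2\le2kW,\qquad|\psi_a-\psi_{ab}|^2\le2|\psi-\psi_b|^2. \tag{4.3}$$
We also have $|\sqrt W-\sqrt{W_a}|\le|\psi-\psi_a|$. Since $\lambda\le2+2h(\lambda)$, formulas (4.1) and (4.2) give
$$V:=\mathbb E\sum\nolimits_a|\hat a\psi_a|^2\le\mathbb E\int\lambda\,|z\psi|^2\le C(\sigma^2+R^2r)\le C\Lambda^2. \tag{4.4}$$

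**Step 2: Cutoffs.** Let $L=\mathrm e^2(1+R\sqrt r/v)$. Then
$$v\sqrt{Lr}+Rr/\log L\le C\Lambda.$$
We discount the points that the tilt favors too strongly, and also those that change $\psi$ too much. At configuration $\eta$, set
$$\rho(z)=\min\Big\{1,\frac L{\lambda(z)}\Big\},\qquad\theta(z)=\min\Big\{1,\frac{4W(\eta)}{W(\eta+z)}\Big\},\qquad\alpha=\lambda\rho\theta.$$
For $a\in\eta$, write $\rho_a$ and $\theta_a$ for the values of $\rho(a)$ and $\theta(a)$ at configuration $\eta-a$. If $\theta_a<1$, then $|\psi-\psi_a|^2>W/4$. By (4.3),
$$\#\{a:\theta_a<1\}\le8k. \tag{4.5}$$
If $\theta_a=1$, then $W\le4W_a$. Also, $h(\lambda)\ge\frac12\lambda\log L$ when $\lambda>L$. Therefore,
$$\mathbb E\sum\nolimits_a(1-\rho_a\theta_a)W\le16k+4\,\mathbb E\,W\!\int\lambda\mathbb 1\{\lambda>L\}\le C\Big(k+\frac r{\log L}\Big). \tag{4.6}$$

Define the matrix $H=\int\alpha z=\int(\alpha-1)z$. Note that $(\alpha-1)^2\le8Lh(\lambda)+2L\lambda\mathbb 1\{\theta<1\}$. By (4.1), (4.3), and (4.5),
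$$t\,\mathbb E\,W\!\int\lambda\mathbb 1\{\theta<1\}=\mathbb E\sum\nolimits_aW_a\mathbb 1\{\theta_a<1\}\le Ck.$$
Together with (2.1) and (4.2), this gives
$$\mathbb E\big(W\|H\|_{\rm F}^2\big)\le Cv^2Lr\le C\Lambda^2. \tag{4.7}$$

**Step 3: Splitting the form.** Put $\zeta=\sum_a\rho_a\theta_a\,\hat a\psi_a$. Then
$$\begin{aligned}\sum_a\langle\psi,\hat a\psi\rangle_\delta={}&\sum_a(1-\rho_a\theta_a)\langle\psi,\hat a\psi\rangle_\delta+\sum_a\rho_a\theta_a\langle\psi-\psi_a,\hat a(\psi-\psi_a)\rangle_\delta\\&-\sum_a\rho_a\theta_a\langle\psi_a,\hat a\psi_a\rangle_\delta+2\langle\psi,\zeta\rangle_\delta.\end{aligned}$$
The first two sums have mean $\mathrm O(\Lambda)$ by (4.6) and (4.3). The third has mean $t\pi\,\mathbb E\langle\psi,H\psi\rangle_\delta$, which is $\mathrm O(\Lambda)$ by (4.7). It remains to show that $\mathbb E|\zeta|^2\le C\Lambda^2$. In view of (4.4), we need
$$\mathbb E\sum_{a\ne b}\rho_a\rho_b\theta_a\theta_bK_{ab}\le C\Lambda^2,\qquad\text{where }K_{ab}:=\langle\hat a\psi_a,\hat b\psi_b\rangle_\delta. \tag{4.8}$$

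**Step 4: The size of the kernel.** We claim that
$$\Xi:=\mathbb E\sum_{a\ne b}\frac{\rho_a\rho_bK_{ab}^2}{\max\{W_a,W_b\}}\le C(Lv^2V+R^4k^2)\le\frac{C\Lambda^4}r. \tag{4.9}$$
Decompose
$$K_{ab}=\langle\hat a\psi_a,\hat b\psi_{ab}\rangle_\delta+\langle\hat a\psi_{ab},\hat b(\psi_b-\psi_{ab})\rangle_\delta+\langle\hat a(\psi_a-\psi_{ab}),\hat b(\psi_b-\psi_{ab})\rangle_\delta.$$
For $\xi,\xi'$ that do not depend on $z$, the bound $\lambda\rho\le L$ and (1.1) give
$$\int\lambda\rho\,\langle z\xi,\xi'\rangle_\delta^2\le Lv^2|\xi|^2|\xi'|^2.$$

The first term is linear in $a$ given $\eta-a$. Use the denominator $W_a$ and apply (4.1) in $a$. The contribution is at most $Lv^2V$.

The second term is linear in $b$ given $\eta-b$. Use the denominator $W_b$, apply (4.1) in $b$, and note that $|\psi-\psi_a|^2\le6W$. The contribution is at most $6Lv^2V$.

For the third term, (4.3) bounds the contribution by
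$$R^4\,\mathbb E\sum_b2|\psi-\psi_b|^2\sum_{a\ne b}\frac{|\psi_b-\psi_{ab}|^2}{W_b}\le16R^4k^2.$$
This proves (4.9).

**Step 5: Separating the cutoffs.** Let $\theta_a^b=\min\{1,4W_{ab}/W_b\}$, which is the value of $\theta_a$ after we delete $b$. Put $\iota_b=|\psi-\psi_b|/\sqrt W$.

We claim that $|\theta_a-\theta_a^b|\le C\iota_b$. This is trivial when $\iota_b\ge1/2$. Otherwise, (4.3) shows that deleting $b$ changes both $\sqrt W$ and $\sqrt{W_a}$ by at most $\iota_b\sqrt{2W}$. Their ratio $\sqrt{W_a/W}$ thus changes by $\mathrm O(\iota_b)$, and the function $\min\{1,4x^2\}$ is Lipschitz.

For fixed $b$, (4.5) shows that $\theta_a\ne\theta_a^b$ for at most $16k$ points $a$. Since $\sum_b\iota_b^2\le2k$, it follows that $\sum_{a\ne b}(\theta_a-\theta_a^b)^2\le Ck^2$. By Cauchy–Schwarz and (4.9), replacing $\theta_a\theta_b$ with $\theta_a^b\theta_b^a$ in (4.8) costs at most $Ck\sqrt\Xi\le C\Lambda^2$.

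Adding $z'$ to the configuration changes $\lambda(z)$ into $\lambda g$. Hence (4.1) gives
$$\mathbb E\sum_{a\ne b}\rho_a\rho_b\theta_a^b\theta_b^aK_{ab}=t^2\,\mathbb E\iint\omega^2\theta\theta'K(z,z'), \tag{4.10}$$
where
$$\omega^2=\frac{\min\{\lambda g,L\}\min\{\lambda'g,L\}}g,\qquad K(z,z')=\pi^2\langle z\psi^{z'},z'\psi^z\rangle_\delta,\qquad\psi^z=P\Big(z+\sum\nolimits_a\hat a\Big)u.$$

**Step 6: Removing the interaction.** As a function of $\sqrt g$, the quantity
$$\omega=\min\Big\{\sqrt{\lambda\lambda'g},\ \sqrt{L\min\{\lambda,\lambda'\}},\ L/\sqrt g\Big\}$$
has Lipschitz constant $\sqrt{\lambda\lambda'}$. Its value $\omega_0$ at $g=1$ therefore satisfies
$$(\omega-\omega_0)^2\le\lambda\lambda'h(g),\qquad\omega_0^2\theta\theta'=\alpha\alpha'.$$
The definition of $\theta$ ensures that
$$\theta\theta'|K(z,z')|\le4R^2W,\qquad\frac{\theta\theta'}W\le\frac4{\max\{W(\eta+z),W(\eta+z')\}}.$$
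The second bound and (4.1) show that $t^2\,\mathbb E\iint(\omega\theta\theta'K)^2/W\le4\Xi$. Now use $|\omega^2-\omega_0^2|\le2\omega|\omega-\omega_0|+(\omega-\omega_0)^2$ and Cauchy–Schwarz. Replacing $\omega$ with $\omega_0$ in (4.10) costs at most
$$4\sqrt{\Xi\cdot\mathbb E(WJ_t)}+4R^2\,\mathbb E(WJ_t)\le C\Lambda^2.$$

**Step 7: Independent pairs.** Define the tensor $T=\int\alpha\,z\otimes\psi^z$. As in [3, Prop. 1.3],
$$\iint\alpha\alpha'K(z,z')=\pi^2\,\mathbb E_\delta\sum\nolimits_{ijl}T_{ijl}T_{ilj}\le\pi^2|T|^2.$$
Write $T=H\otimes\psi+\int z\otimes\alpha(\psi^z-\psi)$. By (2.1) and $\alpha^2\le L\lambda$,
$$|T|^2\le2W\|H\|_{\rm F}^2+2v^2L\int\lambda|\psi^z-\psi|^2.$$
Finally, $t\pi\,\mathbb E\int\lambda|\psi^z-\psi|^2=\mathbb E\sum_a|\psi-\psi_a|^2\le4k$. With (4.7), we conclude that $t^2\pi^2\,\mathbb E|T|^2\le C\Lambda^2$. This establishes (4.8). ∎

### 4.3 Proof of Proposition 3.5

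Fix $s\le1/4$. Polarize Lemma 4.2 and apply it to the pair $X_s^ju$, $X_s^{j+1}u$ for each $j<k$. This gives $\|X_s^{j+1}u\|_{L_2(\mathbb Q)}\le C\Lambda\|X_s^ju\|_{L_2(\mathbb Q)}$, and so $\|X_s^ku\|_{L_2(\mathbb Q)}\le(C\Lambda)^k$.

The map $s\mapsto\mathbb E_{\mathbb Q}[X_s^ku\mid\eta_1]$ is a polynomial of degree at most $k$ with values in $L_2(\mathbb Q)$. By the extremal property of Chebyshev polynomials, its norm at $s=1$ is at most $14^k$ times its maximum on $[0,1/4]$. Hence $\|X_1^ku\|_{L_2(\mathbb Q)}\le(C_0\Lambda/2)^k$ for an absolute constant $C_0$.

The event $\mathcal E=\{\|X_1^ku\|>(C_0\Lambda)^k\}$ therefore has $\mathbb Q(\mathcal E)\le1/4$ for every choice of $f$. Choose $f=\max\{\mathbb 1_{\mathcal E},\mathrm e^{-r}\}$. If $\mathbb P(\mathcal E)>\mathrm e^{-r}$, then $\mathbb Q(\mathcal E)\ge1/2$, a contradiction. ∎

## Appendix A. The Location of the Spectrum

### A.1 Historical Background

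Trace exponentials entered matrix concentration through Ahlswede and Winter [1]. Tropp [18] began the study of when the first logarithm is unnecessary. Bandeira, Boedihardjo, and van Handel [2] introduced the comparison with the free model, and Brailovskaya and van Handel [6] extended it to independent sums.

The creation operators below, and the tensor estimate in Step 7, are adapted from the Gaussian analysis of Bandeira, Kunisky, Nizić-Nikolac, Pesenti, and Wang [3]. That paper also announces further work on Bernstein inequalities, which we have not seen.

The pinning lemma is due to Montanari [14] and to Raghavendra and Tan [16], and it is related to finite de Finetti theorems [8]. A one-dimensional version of our tilted Poisson process appears in [10].

### A.2 Creation Operators

Let $\mathbb E_i$ integrate out $Y_i$, and put $Q_i=1-\mathbb E_i$. A square-integrable vector-valued function of the summands has an orthogonal decomposition $\psi=\sum_S\psi_S$, where $\psi_S=\prod_{i\in S}Q_i\prod_{i\notin S}\mathbb E_i\,\psi$. Let $\mathcal H_m$ be the subspace spanned by the components with $|S|\le m$. Multiplication by $Y$ splits as
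$$Y=N+N^*+\Gamma,\qquad N=\sum\nolimits_iY_i\mathbb E_i,\qquad\Gamma=\sum\nolimits_iQ_iY_iQ_i.$$
The operator $N$ raises $|S|$ by one.

**Lemma A.1 (Creation Operators).** *For self-adjoint $B$, the operator $N^*BN-\Phi(B)$ has norm at most $(R^2+2v^2)m\|B\|$ on $\mathcal H_m$.*

*Proof.* The operator is self-adjoint and preserves $\mathcal H_m$, so we bound its quadratic form. The terms of $N^*BN$ with equal indices sum to $\Phi(B)-\sum_i\mathbb E(Y_iBY_i)Q_i$. The last sum has norm at most $mR^2\|B\|$.

The terms with distinct indices contribute
$$\sum_S\ \sum_{i\ne j;\ i,j\notin S}\mathbb E\langle Y_i\psi_{S\cup j},BY_j\psi_{S\cup i}\rangle.$$
Fix $S$, condition on the summands in $S$, and set $T^i=\mathbb E_i[Y_i\otimes\psi_{S\cup i}]$. The $(i,j)$ term is $\sum T^i_{abc}B_{aa'}T^j_{a'cb}$, a bilinear form of norm at most $\|B\|$. By (2.1), the inner sum has magnitude at most
$$\|B\|\Big(\Big\|\sum\nolimits_iT^i\Big\|^2+\sum\nolimits_i\|T^i\|^2\Big)\le2v^2\|B\|\sum\nolimits_{i\notin S}\mathbb E_i\|\psi_{S\cup i}\|^2.$$
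When we sum over $S$, each component appears at most $m$ times. ∎

### A.3 Small Subsums

The trivial bound for $\Gamma$ on $\mathcal H_m$ is $Rm$, which would restore the second logarithm. Theorem 3.2 provides a better one.

**Lemma A.2 (Small Subsums).** *Let $m\ge q$, let $0<\vartheta\le1/2$, and put $r=m(16+\log(1/\vartheta))$. For $\psi\in\mathcal H_m$,*
$$\|\Gamma\psi\|_{L_2}\le C(\sqrt\vartheta\,\sigma+\Delta_r)\|\psi\|_{L_2}+R\,\mathrm e^{-m}\|\psi\|_{L_4}.$$

*Proof.* On the component $S$, the operator $\Gamma$ is a compression of multiplication by $\sum_{i\in S}Y_i$. Thus $\|\Gamma\psi\|_{L_2}\le\|U\Psi\|_{L_2}$, where
$$U=\max_{|S|\le m}\Big\|\sum\nolimits_{i\in S}Y_i\Big\|\le Rm,\qquad\Psi^2=\sum\nolimits_S\|\psi_S\|^2.$$

Keep each summand independently with probability $\vartheta$. The resulting sum $Y'$ is regular with parameters $(\sqrt\vartheta\,\sigma,v,R)$. Suppose that $S$ witnesses $U>w$. Whatever happens outside $S$, either keeping all of $S$ or dropping all of $S$ makes $\|Y'\|>w/2$. For $w=C(\sqrt\vartheta\,\sigma+\Delta_r)$, Theorem 3.2 now gives
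$$\mathbb P\{U>w\}\le\vartheta^{-m}\mathrm e^{-r}=\mathrm e^{-16m}.$$

To bound $\Psi$, we use Bourgain's symmetrization [5; 15, Ch. 10]. For a number $a$, a centered variable $\xi$, and an independent sign $\epsilon$,
$$\mathbb E\big(a+\tfrac25\epsilon\xi\big)^4\le a^4+a^2\,\mathbb E\xi^2+\tfrac15\,\mathbb E\xi^4\le\mathbb E(a+\xi)^4.$$
The second step uses $4|a\xi^3|\le5a^2\xi^2+\frac45\xi^4$. For scalar $\psi$, iteration over the variables shows that $\sum_S(2/5)^{|S|}(\prod_{i\in S}\epsilon_i)\psi_S$ has $L_4$ norm at most $\|\psi\|_{L_4}$. Apply Jensen's inequality in the signs and sum over the $p$ coordinates to get $\|\Psi\|_{L_4}\le\sqrt p\,(5/2)^m\|\psi\|_{L_4}$.

By Hölder's inequality, $\|U\Psi\|_{L_2}\le w\|\psi\|_{L_2}+Rm\,\mathrm e^{-4m}\|\Psi\|_{L_4}$. The claim follows because $p\le\mathrm e^m$. ∎

### A.4 Proof of Theorem 3.3

Normalize so that $\|A\|+\sigma=1$. We may assume that $\Delta_q$ is smaller than any prescribed function of $\varepsilon$. Otherwise, Theorem 3.2 already gives the result with a large $C_\varepsilon$. The orders $m$ and $r$ below are at most $C_\varepsilon q$, so $\Delta_m$ and $\Delta_r$ are also as small as we need. In particular, there is an absolute constant $K\ge2$ with
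$$\big[\mathbb E\|Z\|^r\big]^{1/r}\le K/(2\mathrm e). \tag{A.1}$$

Fix $x\in[-K/2,K/2]$ at distance at least $\varepsilon$ from the spectrum of $Z_{\rm free}$. Let $G$ and $D$ be the partial traces of $(x-Z_{\rm free})^{-1}$ and $(x-Z_{\rm free})^{-2}$ over the semicircular factor. Then $\|G\|\le\varepsilon^{-1}$ and $0\preccurlyeq D\preccurlyeq\varepsilon^{-2}I$. The matrix Dyson equation [9], continued to real $x$, and its derivative state that
$$G^{-1}=xI-A-\Phi(G),\qquad D=G^2+G\Phi(D)G.$$
In particular, $\|G^{-1}\|\le C/\varepsilon$ and $D\succcurlyeq G^2$.

Let $\bar N$ be the compression of $N$ to $\mathcal H_m$, and set $T=\bar NG$. Lemma A.1 gives $T^*DT\preccurlyeq D-G^2/2$. Thus $T$ is a strict contraction in the norm defined by $D$, and $\|(1-T)^{-1}\|\le C_\varepsilon$. Since $G^{-1}-\bar N=(1-T)G^{-1}$, the operator
$$\mathcal S=(G^{-1}-\bar N^*)\,G\,(G^{-1}-\bar N)$$
satisfies $\|\mathcal S\psi\|_{L_2}\ge4b\|\psi\|_{L_2}$ for some $b=b(\varepsilon)\in(0,1]$. On $\mathcal H_{m-1}$,
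$$\mathcal S=(x-Z)+\Gamma+\big(N^*GN-\Phi(G)\big).$$
Choose $\vartheta=\vartheta(\varepsilon)$ small, and take $r$ as in Lemma A.2. The two lemmas yield
$$\|(x-Z)\psi\|_{L_2}\ge2b\|\psi\|_{L_2}-\mathrm e^{-m}\|\psi\|_{L_4}\qquad\text{for }\psi\in\mathcal H_{m-1}. \tag{A.2}$$

Let $m=2j+1$ and $P(y)=(1-(y-x)^2/K^2)^j$. If $|y-x|\le K$, then $|P(y)|\le1$. Otherwise, $|y-x|\le2|y|$ and $|P(y)|\le(2|y|/K)^{2j}$. For a unit vector $u$, it follows from (A.1) that $\psi=P(Z)u$ has $\|\psi\|_{L_4}\le2$. Let $\nu$ be the expected spectral measure of $Z$ at $u$. Then (A.2) implies
$$\int\big(2b^2-(y-x)^2\big)P(y)^2\,\mathrm d\nu(y)\le4\mathrm e^{-2m}.$$
Split the integral at $|y-x|=b$ and $|y-x|=K$, and use (A.1) on the outer region. This gives
$$b^2\Big(1-\frac{b^2}{4K^2}\Big)^{2j}\nu\big[x-\tfrac b2,x+\tfrac b2\big]\le K^2\Big(1-\frac{b^2}{K^2}\Big)^{2j}+(K^2+4)\mathrm e^{-4j}.$$

Sum over an orthonormal basis of vectors $u$. The interval contains an eigenvalue with probability at most $C_\varepsilon p\,\mathrm e^{-c_\varepsilon j}$. At most $C_\varepsilon$ such intervals cover the admissible values of $x$, and $\mathbb P\{\|Z\|>K/2\}\le\mathrm e^{-r}$. Take $j=\lceil C_\varepsilon q\rceil$ to finish the proof. ∎

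## Appendix B. Proof of Theorem 3.4

Put $q=\log p$. It suffices to give an example for each term of $\sigma+\Delta_q$. Constant factors in (1.1) can be absorbed by rescaling.

**The Gaussian terms.** Take a block-diagonal matrix with blocks of order $\lceil\sigma^2/v^2\rceil$. Within each block, let the entries on and above the diagonal be independent $\mathrm N(0,v^2)$ variables. One column and the largest entry show that the expected norm is at least $c(\sigma+v\sqrt q)$.

Now replace each entry by a normalized sum of sufficiently many signs. The lower bound persists, and the summands have norm at most $R$. Lemma 3.1(2) gives regularity.

**The Poisson term.** Let $\ell=\log(\mathrm e+R\sqrt q/v)$ and $t=\lceil q/(100\ell)\rceil$. If $R^2t<v^2$, then $Rt\le v\sqrt q$, and the first example suffices.

Otherwise, take a diagonal matrix with independent entries. Let each entry be a sum of $t$ independent variables that equal $\pm R$ with probability $v^2/(2R^2t)$ each and vanish otherwise. An entry equals $Rt$ with probability at least $\mathrm e^{-3\ell t}$. For large $p$, this exceeds $p^{-1/2}$ because $\ell\le q/8+\mathrm O(\log q)$. Hence $\mathbb E\|Y\|\ge cRq/\ell$. Lemma 3.1(2) applies again.

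**The commuting term.** Choose $d=2^s\in[p^{1/4},2p^{1/4}]$. For $a,b\in\mathbb F_2^s$, define the real Pauli matrix $U_{a,b}e_x=(-1)^{b\cdot x}e_{x+a}$. The matrices $d^{-1/2}U_{a,b}$ form an orthonormal basis. Commuting with a given Pauli matrix imposes at most one linear condition on $(a,b)$.

Let $t=\lfloor\sqrt q/3\rfloor$, and consider $R\sum_{i\le t}\delta_i\epsilon_iU_i$. Here the $\delta_i$ are Bernoulli with mean $1/t$, the $\epsilon_i$ are signs, and the $U_i$ are uniform Pauli matrices, all independent. Let $Y$ be the direct sum of $\lfloor p/(2d)\rfloor$ independent copies of its self-adjoint dilation, padded with zeros. Then $\|\mathbb EY^2\|=R^2$, and the covariance has norm at most $2R^2/d\le2v^2$. Lemma 3.1(1) applies with $b_{jk}^2=2R^2/d$ on the blocks.

In a given block, all $t$ terms are present and commute with probability at least $t^{-t}2^{-t(t-1)/2}$. They then share a complex eigenvector, with eigenvalues in $\{\pm1,\pm\mathrm i\}$. With probability $2^{-t}$, the signs move all these eigenvalues into $\{1,\mathrm i\}$, and the block has norm at least $Rt/2$.

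The combined probability is at least $\mathrm e^{-2t^2}\ge p^{-2/9}$, and there are at least $p^{3/4}/5$ blocks. Therefore $\mathbb E\|Y\|\ge cR\sqrt q$. ∎
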